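# Lens rigidity of obstacles: a short proof in the plane, and partial results in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoyanov's theorem states that obstacles in $\mathbb R^n$ satisfying conditions (A0)–(A2) are determined by their travelling times. For $n=2$ we give a short proof of the full statement, and we remove the conjugate-point condition (A2). For $n\ge3$ we do not reach the full statement. There we give two short proofs under extra hypotheses, and we identify two unjustified steps in the original argument.

## 1. Results

An *obstacle* is a compact domain $K\subset\mathbb R^n$ with $C^3$ boundary and connected complement, lying in the interior of a fixed ball $M$. Let $\Gamma$ be the manifold of strictly inward unit vectors on $\partial M$. It has dimension $d=2n-2$.

Each $\sigma\in\Gamma$ starts a generalized billiard trajectory $\gamma^K_\sigma$, called a *ray*, which leaves $M$ at time $t_K(\sigma)\le\infty$. The *lens data* consist of $t_K$ and, when it is finite, the exit point and velocity. The obstacle is *non-trapping* if every trajectory is unbounded in both directions.

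The conditions in [S] are:

- **(A0)** A non-degeneracy condition, which includes the Melrose–Sjöstrand condition for uniqueness of trajectories. We use only its standard consequences listed in §2.
- **(A1)** The set $\{t_K=\infty\}$ is totally disconnected.
- **(A2)** Outside a locally finite union of codimension-two $C^1$ submanifolds, non-trapped rays have no pair of conjugate points on $\partial K$.

**Stoyanov's statement** [S, Theorem 1.1]. *If $K$ and $L$ satisfy (A0)–(A2) and $t_K=t_L$ almost everywhere, then $K=L$.*

Rigidity is also known for star-shaped obstacles [S0] and for disjoint unions of strictly convex bodies [NS1, NS3, GNS]. The argument in [S] uses a conjugacy theorem, a stratification of tangent rays, equality of reflection counts, admissible paths, and an induction with four cases. I know of no later simplification. None of those results is quoted below.

**Theorem A.** *Let $n=2$, and let $K$ satisfy (A0) and (A1). Then $K$ is non-trapping, and every obstacle $L$ satisfying (A0) with the same lens data equals $K$.*

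Lemma 2 shows that for non-trapping obstacles the travelling times determine the lens data. Thus **Stoyanov's statement holds in full for $n=2$, even without (A2).**

For general $n$, call a subset of a $d$-manifold *thin* if its $(d-1)$-dimensional Hausdorff measure is zero. An *exchange ray* is a non-trapped ray that:

- follows the same path for $K$ and $L$;
- is tangent to $\partial K$ at one time and to $\partial L$ at a different, conjugate time;
- otherwise only reflects transversally, at points near which $K=L$.

**Theorem B.** *Let $K$ and $L$ satisfy (A0)–(A2) and have the same lens data. Suppose the exchange rays form a thin set. Then every non-trapped ray follows the same path for $K$ and $L$. If such rays reach a dense subset of each boundary, as they do for non-trapping obstacles, then $K=L$.*

**Theorem C.** *Let $K$ be non-trapping and satisfy (A0). Suppose that no ray with a perpendicular reflection has a pair of conjugate points on $\partial K$. Then*
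$$\partial K=\{\,q+\tfrac12t_K(q,v)\,v:\ \text{the ray }(q,v)\text{ exits as }(q,-v)\,\}.$$
*In particular, Stoyanov's statement holds for non-trapping obstacles whose exceptional set in (A2) is empty.*

**What is not proved.** For $n\ge3$ I cannot remove the two extra hypotheses of Theorem B. They correspond to two steps asserted without proof in [S]; see §6. Also, when $n\ge3$ and trapped rays exist, I assume equal lens data, not just equal times. Equal lens data follow from the conjugacy assumed in [S, Theorem 2.3].

**Credit.** The idea of Lemma 1 comes from [NS1], and perpendicular rays are used in [NS2]. Removing convex caps is in the spirit of layer stripping [SUV] and of the planar escape functions of [MRS]. The touching ball in §4 is the familiar device from Hopf's maximum principle.

## 2. Conventions and two lemmas

Write $\Omega=\overline{\mathbb R^n\setminus K}$, and let $\nu$ be the outer unit normal of $K$. A *contact* is a time at which a trajectory is on the boundary. It is either a *corner* (a transversal reflection) or a *tangency*.

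We use these standard properties of generalized trajectories under (A0) [MS; H, §24.3].

- They form a continuous, reversible, unit-speed flow, determined locally by the obstacle. At the boundary a velocity is identified with its reflection.
- They have finitely many corners in bounded time. They pass straight through a *strictly convex* tangency, meaning one where the normal curvature of $K$ is positive.
- Their acceleration is $\nu$ times a non-negative measure supported on the contacts.

The set $\{t_K=\infty\}$ is compact, so under (A1) it has topological dimension at most zero. A set of dimension at most $d-2$ cannot disconnect a connected $d$-manifold [HW, Ch. IV]. Hence
$$\Gamma_0=\{t_K<\infty\}\quad\text{is open and connected.}$$

Following a ray through a prescribed finite list of transversal reflections gives a local $C^2$ diffeomorphism from $\Gamma$ to the space of oriented lines. Call it a *transfer map*. Countably many transfer maps suffice, since the reflections can be prescribed by patches from a countable base of $\partial K$.

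The lines tangent to $\partial K$ are the image of a $C^1$ map $\ell$ defined on the unit tangent bundle of $\partial K$, which has dimension $d-1$.

For two obstacles, let $D$ be the closure of their symmetric difference. Call $\sigma$ *common* if $\gamma^K_\sigma=\gamma^L_\sigma$.

**Lemma 1.** *Let $K$ and $L$ have the same lens data.*

*(a) Suppose a non-trapped ray $\gamma^K_\rho$ avoids $D$ except possibly at one time $s$. Given $\varepsilon>0$, for all $\sigma$ near $\rho$ we have $\gamma^K_\sigma(t)=\gamma^L_\sigma(t)$ whenever $|t-s|\ge\varepsilon$. In particular, $\rho$ is common. If these trajectories each have at most one corner near time $s$, then $\sigma$ is common.*

*(b) An open subset of $\partial K$ consisting of corner points of common rays misses $D$.*

*Proof.* (a) Away from $D$ the two flows obey the same law. Follow them forwards from their common entry and backwards from their common exit. This gives the first assertion.

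For the last assertion, both paths near time $s$ begin with the same affine function $f(t)$ and end with the same affine function $g(t)$. If $f=g$, neither has a corner. Otherwise both turn at the unique time when $f(t)=g(t)$.

(b) The subset lies in $\partial L$, and is open there because both boundaries are hypersurfaces. Both exteriors lie on the side of the ray. ∎

**Lemma 2.** *If $K$ and $L$ are non-trapping and $t_K=t_L$ almost everywhere, then they have the same lens data.*

*Proof.* By continuity, $t_K=t_L$ everywhere. Write $\sigma=(q,p)$, where $p$ is the tangential part of the velocity, so $|p|<1$. Put $\lambda=\langle p,dq\rangle$.

Let $R_K\sigma$ be the reversed exit vector. Then $R_K$ is a continuous involution of $\Gamma$. It preserves the closed set $E_K$ of rays with a tangency. Off $E_K$ it is $C^2$, and the first variation of length gives
$$dt_K=-R_K^*\lambda-\lambda .$$
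Therefore $\Psi=R_LR_K$ preserves $\lambda$ off the closed set $E=E_K\cup R_K(E_L\setminus E_K)$. There it also preserves the radial field $Z=p\cdot\partial_p$, which is characterized by $\iota_Zd\lambda=\lambda$.

For $|p|=1$ and $0<r<1$, write $\Psi(q,rp)=(q'(r),rp'(r))$. The continuous function $(q',p')$ is then locally constant wherever $(q,rp)\notin E$.

Apply transfer maps up to the first tangency. This shows that $E$ is covered by countably many $C^1$ images of $(d-1)$-manifolds. By Sard's theorem for their radial projections to $\{|p|=1\}$, almost every radius meets $E$ in a countable set.

On such a radius $(q',p')$ has countable image, so it is constant. For $r$ near $1$ the ray misses both obstacles, so the constant is $(q,p)$. By continuity $\Psi$ is the identity. ∎

## 3. The plane: proof of Theorem A

All trajectories in this section are those of $K$, unless stated otherwise.

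Call a compact set $Q\subset\Omega$ a *hull* if, whenever a trajectory is at a point outside $Q$, either its past or its future is unbounded and misses $Q$. Any closed disc containing $K$ meets $\Omega$ in a hull, and any intersection of hulls is a hull.

Let $F$ be either $\emptyset$ or $D\cap\Omega$, and let $Q$ be the smallest hull containing $F$. We show that $Q$ is empty.

The definition gives:

$(*)$ *A trajectory that passes from $Q$ to a point outside $Q$ escapes without returning to $Q$.*

So $Q$ meets each disc disjoint from $K$ in a convex set. Also, if $z\in Q$ is close to $\partial K$, then $Q$ contains the normal segment from $z$ to $\partial K$, because the trajectory along that segment returns to $z$.

A *cap* consists of a compact set $N\subset\mathbb R^2$, a point $x\in Q\cap N$, and an affine function $\chi$ such that
$$\chi<\chi(x)\ \text{ on }Q\cap\partial N,\qquad \partial_\nu\chi>0\ \text{ on }N\cap\partial K .$$

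**Step 1. There are no caps.**

Suppose there is one. Add a small positive multiple of $|z|^2$ to $\chi$, keeping both inequalities. Then $\chi$ is uniformly convex along trajectories in $N$. Choose $c<\chi(x)$ greater than all values of $\chi$ on $Q\cap\partial N$, and put
$$C=\{z\in Q\cap N:\chi(z)>c\}.$$
This set is nonempty and open in $Q$.

Along a trajectory through a point of $C$, the function $\chi$ increases strictly in at least one time direction, until the trajectory reaches $\partial N$. Up to then it meets $Q$ only in $C$. It reaches $\partial N$ outside $Q$, and then escapes by $(*)$. Thus $Q\setminus C$ is a hull, and minimality forces $C\cap F\neq\emptyset$. If $F=\emptyset$, this is already a contradiction.

Otherwise let $z$ maximize $\chi$ on $C\cap F$. Take the trajectory through $z$ that is normal to $\partial K$ if $z\in\partial K$, and perpendicular to $\nabla\chi(z)$ if not. Along it $\chi$ increases in both directions. So it is a non-trapped ray meeting $D$ only once, at $z$, and Lemma 1(a) applies.

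- If $z\in\partial K$, the ray is common and has a corner at $z$. Nearby rays have one corner there for each obstacle, so they are common. Their corners fill a neighbourhood of $z$ in $\partial K$. Lemma 1(b) gives $z\notin D$, a contradiction.
- If $z\notin K$, then $z\in L$. Some nearby $K$-ray crosses the interior of $L$ along a short straight segment. The corresponding $L$-ray joins the ends of that segment in the same time. It must therefore follow the segment, which is impossible.

**Step 2. If a ray $\rho$ meets $Q$ and is a limit of rays missing $Q$, then there is a cap.**

Let $x$ be the first point of $\rho$ in $Q$. Use orthonormal coordinates $(u,w)$ centred at $x$, with the $w$-axis along $\nu(x)$ if $x\in\partial K$.

*Case 1: all points of $\partial K$ near $x$ belong to $Q$.* This includes the case $x\notin\partial K$.

The approximating rays have no contacts near $x$. So they are straight there, and so is $\rho$. In a suitable neighbourhood of $x$, the set $Q\cup K$ is connected: it is either convex, or a piece of $K$ with normal segments attached. It therefore lies on one side of each approximating line.

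We may thus assume that $\rho$ moves along the $u$-axis in the positive direction, and that $Q\subset\{w\le0\}$ near $x$. Take $N=[-\delta,\delta]^2$ with $\delta$ small. Since $(-\delta,0)\notin Q$, we have $w<0$ on $Q\cap\partial N$ except possibly at $(\delta,0)$. So $\chi=w-\varepsilon u$ gives a cap for small $\varepsilon>0$.

*Case 2: $x$ is a limit of points of $\partial K\setminus Q$.*

The set $Q$ contains no initial piece of the normal at $x$. If it did, $\rho$ could not arrive along that normal, and every ray near $\rho$ would cross the piece. Hence $(0,\delta)\notin Q$ for small $\delta>0$.

Write $\partial K$ locally as $w=f(u)$, with $|f'(u)|\le A|u|$. Fix a small $\delta<1/(2A)$, and then $0<\eta<\delta$ such that $[-\eta,\eta]\times\{\delta\}$ misses $Q$.

Choose $x'\in\partial K\setminus Q$ so close to $x$ that its normal line crosses the rectangle $[-\eta,\eta]\times[-\delta,\delta]$ from bottom to top. Inside the rectangle this line misses $Q$, since $x'\notin Q$. After reversing $u$ if necessary, $x$ lies to its right. Let $N$ be the closed part of the rectangle to its right.

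The bottom of $N$ is inside $K$, so $Q$ meets $\partial N$ only where $u=\eta$. Put
$$\chi=\frac{\eta}{2\delta}\,w-u .$$
On that side $\chi\le-\eta/2<\chi(x)$. Moreover $\partial_\nu\chi$ has the sign of $\eta/(2\delta)+f'(u)$, which is positive. This is a cap.

**Step 3. Conclusion.**

The rays in $\Gamma_0$ that miss $Q$ form an open set, which contains the rays nearly tangent to $\partial M$. By Steps 1 and 2 it is also closed in $\Gamma_0$. Since $\Gamma_0$ is connected, every ray meeting $Q$ is trapped.

Suppose $Q\neq\emptyset$. Then some segment runs from a point $z\in Q$, through the complement of $K$, to a point outside $Q$. By $(*)$, the trajectories from $z$ in all nearby directions escape. Reversing them gives a continuous curve in $\Gamma$ of rays meeting $Q$. The curve is non-constant, because one ray passes through $z$ only countably often. All its rays are trapped, contradicting (A1). So $Q=\emptyset$.

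Taking $F=\emptyset$, we find that no trajectory is bounded in both directions. A trajectory bounded in one direction would have a limit trajectory bounded in both. So $K$ is non-trapping.

Taking $F=D\cap\Omega$, we find that $D$ misses $\Omega$. Then $\mathbb R^n\setminus K$ is open and closed in the connected set $\mathbb R^n\setminus L$. So $K=L$. ∎

## 4. Any dimension: proof of Theorem B

Removing a thin set from a connected $d$-manifold leaves a dense connected set. Indeed, in a coordinate ball, almost every two-segment path between two remaining points avoids the thin set.

Consider an initial part of a ray $\rho$ with finitely many contacts, and vary it by transfer maps, ignoring its tangencies. The varied rays whose corresponding segment still passes through $\gamma_\rho(s)$ form an $(n-1)$-manifold. Let $V_s\subset T_\rho\Gamma$ be its tangent space. This is the space of normal Jacobi fields vanishing at time $s$. Distinct times $s,s'$ are conjugate when $V_s\cap V_{s'}\ne0$. By counting dimensions,

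$$\text{if }V_s\text{ and }V_{s'}\text{ lie in one hyperplane, then }s,s'\text{ are conjugate.}\tag{1}$$

Suppose $s$ is a strictly convex tangency. Let $\phi$ be the signed distance to $\partial K$, positive outside. Let $h(\sigma)$ be the minimum of $\phi$ on the varied line near $\gamma_\rho(s)$. The minimum is non-degenerate, so $h$ is $C^1$. Translating the line along $\nu$ shows that $dh\ne0$. So $\Sigma=\{h=0\}$ is a hypersurface. Since $h\le0$ on lines through $\gamma_\rho(s)$,
$$V_s\subset T_\rho\Sigma.\tag{2}$$
Nearby trajectories have at most one contact near time $s$, because $\phi$ is strictly convex along their straight pieces.

Call a non-trapped ray *tame* if it has no conjugate contacts and at most one tangency, which is strictly convex.

**Lemma 3.** *Under (A0) and (A2), the non-tame rays in $\Gamma_0$ form a thin set.*

*Proof.* Where the normal curvature vanishes, $d\ell$ kills the direction of the geodesic flow of $\partial K$. By the area formula, the corresponding tangent lines form a thin set. So do their preimages under transfer maps. Discard these rays and the exceptional rays of (A2).

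The first tangency of a remaining ray is strictly convex, since the ray arrives from outside $K$. So is the second, if there is one. In that case the two hypersurfaces $\Sigma$ are transversal, by (1) and (2). Such rays lie in countably many submanifolds of codimension two. ∎

Common rays form a closed subset of $\Gamma_0$. Let $G$ be its interior, which is nonempty. From now on, tame means tame for both obstacles. A common ray can meet $D$ only at contacts, and Lemma 1(a) gives:
$$\text{a tame common ray meeting }D\text{ at most once lies in }G.\tag{3}$$

**Step 1. Every tame ray in $\partial G$ has a tangency.**

Suppose $\rho\in\partial G$ is tame and has none. In a small coordinate ball $U$ around $\rho$, all rays are tame and have no tangencies. Their reflection points define submersions $x_i:U\to\partial K$. By Lemma 1(b), $x_i(G\cap U)$ misses $D$.

Choose a point of $G$ very near $\rho$, and take the largest open ball about it contained in $G$. Its boundary contains a ray $\rho'\in\partial G\cap U$.

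If $x_i(\rho')\in D$, the fibre of $x_i$ through $\rho'$ misses this ball. It is therefore tangent to the boundary sphere. By (1), this can happen for at most one $i$. Then (3) gives $\rho'\in G$, a contradiction.

**Step 2. Tangent rays.**

Let $X$ be the thin set of non-tame rays and exchange rays. Suppose $B=\partial G\setminus X$ is nonempty. Choose $\rho\in B$ tangent to as few of the two obstacles as possible. By Step 1 we may assume it is tangent to $K$, with hypersurface $\Sigma_K$.

A nearby ray can be tangent to an obstacle only if $\rho$ is. So minimality gives $B\subset\Sigma_K$ near $\rho$, and also $B\subset\Sigma_L$ if $\rho$ is tangent to $L$.

The open set $G$ meets one side of $\Sigma_K$ in a small ball around $\rho$. That side, with $X$ removed, is connected and misses $\partial G$. Hence it lies in $G$. It follows that all rays of $\Sigma_K$ near $\rho$ are common.

By (1) and (2), each transversal reflection point $x_i$ restricts to a submersion $\Sigma_K\to\partial K$ near $\rho$. By Lemma 1(b), all corners of $\rho$ lie outside $D$. By (3), $\rho$ must therefore be tangent to $L$ at a different time.

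If $\Sigma_K$ and $\Sigma_L$ were transversal at $\rho$, then $\partial G$ would be thin near $\rho$. Then $G$ would be dense near $\rho$, all nearby rays would be common, and $\rho$ would lie in $G$. So the two tangent hyperplanes coincide. By (1) and (2), the two tangencies are conjugate. Thus $\rho$ is an exchange ray, contradicting $\rho\notin X$.

**Conclusion.** We have $B=\emptyset$, so the dense connected set $\Gamma_0\setminus X$ lies in $G$. Hence every non-trapped ray is common.

Being non-trapped is an open condition. So a boundary point reached by a non-trapped ray is also a corner of such a ray, and lies on both boundaries. If these points are dense in each boundary, then $\partial K=\partial L$, and so $K=L$. ∎

## 5. The shortest normal: proof of Theorem C

Put $e(x,r)=x+r\nu(x)$ for $x\in\partial K$. We claim that $e(x,r)\notin K$ for all $r>0$. Otherwise, by compactness and the tubular neighbourhood theorem, there is a least $r>0$ for which some point $y=e(x,r)$ lies in $K$. Then $y\in\partial K$.

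Suppose $de$ is singular at $(x,r)$. Then $\xi+r\,d\nu(\xi)=0$ for some tangent vector $\xi\ne0$. Along the trajectory $y\to x\to y$, the Jacobi field $\xi+|t|\,d\nu(\xi)$ vanishes at $t=\pm r$. Since $K$ is non-trapping, this trajectory is part of a ray. That contradicts the hypothesis.

Suppose instead that $de$ is invertible. Then $r$ defines a function near $y$, whose gradient at $y$ is $\nu(x)$. Its restriction to $\partial K$ has a minimum at $y$. So the segment $xy$ is normal to $\partial K$ at both ends. It is a periodic trajectory, again a contradiction. This proves the claim.

If a ray $(q,v)$ exits as $(q,-v)$, reversibility gives $\gamma(t)=\gamma(t_K-t)$. So it reflects perpendicularly at time $t_K/2$. By the claim this is its only contact, and it occurs at $q+\frac12t_Kv$. Conversely, the normal at each point of $\partial K$ gives such a ray. This proves the formula, and Lemma 2 gives the last assertion. ∎

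## 6. The two missing steps in higher dimensions

**Location of the tangency.** Step 1, Case 2 of [S, §3] asserts that the tangent points with $\partial K$ and $\partial L$ lie on the same segment of the common ray. This does not follow from the local information used there. The following example uses the classical commutation of concentric billiards; see [G].

Take concentric circles of radii $1$ and $2$. Describe a unit-speed straight motion by its distance $m$ from the centre, its direction $\theta$, and its time $\tau$ of closest approach. Reflection in either circle preserves $m$, and changes $\theta$ and $\tau$ by functions of $m$ alone. For the inner circle these changes are zero when $m\ge1$. So the two reflections commute.

A trajectory with $m=1$ touches the inner circle at $a$, reflects in the outer circle at $b$, and touches the inner circle at $c$. Near this trajectory, let $\partial K$ consist of small arcs at $a$ and $b$, and let $\partial L$ consist of small arcs at $b$ and $c$.

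All nearby rays then have the same lens data and the same number of contacts for $K$ and $L$. Each has at most two contacts, joined by a straight segment, so its contacts are not conjugate. Yet $a$ and $c$ lie on different segments, and rays with $m<1$ follow different paths. The rays with $m=1$ form a hypersurface of exchange rays.

This example is local, so it does not refute Stoyanov's statement. It shows that excluding exchange rays needs a global argument.

**Reaching the boundary.** The end of the proof in [S] asserts that non-trapped rays reach a dense subset of $\partial K$. This is clear for non-trapping obstacles. But (A1) concerns only trajectories entering from $\partial M$, and no argument is given that it implies this density.

Section 3 overcomes both difficulties in the plane. I do not know whether (A0)–(A2) alone suffice when $n\ge3$.
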